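# Emulating Any Policy from One Micro-Randomized Trial under Strong Network Contagion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a micro-randomized trial on a social network, outcomes can spread between neighbors over time. Existing guarantees for long-term effects typically require this contagion to be weak, which excludes tipping points and multiple equilibria. We show that no such restriction is needed. One trial of length $T$ on $n$ heterogeneous units can be converted into the record of any other experiment of length $H$, with small error in total variation. For bounded degrees and unrestricted response functions, $T$ of order $H+\log n$ suffices. For logistic and other analytic contagion models on networks of degree $D$, each emulated period costs $D$ trial periods, up to a logarithm, after a pilot that is polynomial in $D$ and logarithmic in $n$. The factor $D$ is necessary. It follows that the minimax mean squared error for the long-term total effect, including that of treating everyone versus no one, is $D\,t_{\rm mix}/T$ up to a logarithm, where $t_{\rm mix}$ is the mixing time under the target policies. We also obtain simultaneous finite-sample confidence intervals for dynamic treatment regimes, with no mixing assumption.

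## 1 Introduction

A micro-randomized trial (MRT) randomizes every participant afresh at each of many decision times [Klasnja et al., 2015]. Much of its appeal is that a single trial can be used to evaluate policies that were never run [Liao et al., 2021]. This is harder when participants influence one another. The whole population then produces one trajectory of a Markov chain with $2^n$ states, and the trial usually has far fewer periods than participants.

Li and Wager [2022] formulated this problem as a Markov decision process on a network. They assume a contraction condition, under which every perturbation dies out geometrically, and estimate the long-term total effect by linearizing a mean-field fixed point. Their error bound vanishes only if the policy change tends to zero, the degree $D$ diverges, and $T\gg D^2$. Social interventions, however, are often meant to push a community into a new, self-sustaining pattern of behavior. Contraction rules this out. Can a trial that never crosses a tipping point say what lies beyond it?

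We prove that it can, provided that individual responses are noisy and stable over time. Our main result is a reduction: an MRT can *emulate* any other experiment on the same population. The number of trial periods needed per emulated period is governed by the response model of a single unit, and the population size enters only through a logarithm. No contraction, mixing or mean-field approximation is used. Any procedure that would be valid if the target policy were deployed can therefore be run on the trial instead.

Simulating from a fitted model does not achieve this. Suppose that each unit flips a fair coin in every period, and that we estimate its bias by its sample mean. Coded as $\pm1$, two simulated outcomes of the same unit then have correlation $1/T$. Their product, summed over units, has mean $n/T$ and standard deviation at most $\sqrt n$. So the simulated law is asymptotically singular to the true one when $T=o(\sqrt n)$. Strong contagion can amplify aggregate errors of this size, and our emulators are built to avoid them when $T$ is logarithmic in $n$.

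Section 2 gives the model and the estimands. Section 3 constructs the emulators and bounds their cost from below. Section 4 derives minimax rates and confidence intervals. All proofs are in Appendix A.

### 1.1 Related work

Work on dynamic interference generally limits how far effects can travel. Paschalidis et al. [2026] study a sequential Ising model with latent confounding, which we do not treat, and their causal guarantee requires a Dobrushin condition. Shi et al. [2022] rely on mean-field approximations, and Li and Liu [2026] on local exposure conditions. Jia et al. [2023] assume rapid mixing and interference through neighbors' treatments. Nar et al. [2026] learn policies in a dynamic logistic model, with a regret bound that contains state-abstraction and first-stage errors. Model-based evaluation in factored Markov decision processes needs no weak dependence, but its sample size bounds grow polynomially with the number of factors, here $n$ [Hallak et al., 2015].

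Emulation is the comparison of experiments of Blackwell [1953] and Le Cam [1964]. That sampling can be easier than learning is the theme of Axelrod et al. [2020]. Our first emulator applies the queue method of Mandel et al. [2016] to each unit separately. Fonteneau et al. [2010] and Pitis et al. [2020] give other ways to recombine observed transitions, and our analysis uses the array representation of a Markov chain [Billingsley, 1961].

The main technical contribution is the second emulator. It must produce responses to inputs that never occur in the trial, using inputs that depend on earlier responses. It is an approximate Bernoulli factory [Keane and O'Brien, 1994] for an adaptively sampled generalized linear model. For the identity link, its recursion is a Kaczmarz iteration, closely related to the decorrelation method of Deshpande et al. [2018] and to reverse experience replay [Jain et al., 2021]. For nonlinear links, known corrections give asymptotic normality [Lin et al., 2023], whereas we need exponentially small bias jointly across $n$ units. Our lower bound uses noisy majority gates in randomly wired layers, as in von Neumann [1956] and Makur et al. [2020].

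## 2 Problem Setup

There are $n$ units. Unit $i$ has a known set of neighbors $\mathcal N_i\not\ni i$, of size $D_i\le D$, where $D\ge1$. The network may be directed, and a unit may influence any number of others. We observe binary outcomes $Y_{it}$ for $0\le t\le T$ and binary treatments $W_{it}$ for $0\le t<T$. The law of $Y_0$ is arbitrary. Let $\mathcal F_t=\sigma(Y_{0:t},W_{0:t})$, and call
$$X_{it}=\big(Y_{it},\,W_{it},\,(Y_{jt})_{j\in\mathcal N_i}\big)$$
the *input* of unit $i$. Fix $\epsilon\in(0,1/2)$.

**Assumption 1** (Markovian contagion). Given $\mathcal F_t$, the outcomes $Y_{i,t+1}\sim\operatorname{Ber}(f_i(X_{it}))$ are independent across $i$. The unknown activation functions $f_i$ take values in $[\epsilon,1-\epsilon]$.

**Assumption 2** (Micro-randomization). For all $i$ and $t$, we have $\epsilon\le\mathbb P(W_{it}=1\mid\mathcal F_{t-1},Y_t)\le1-\epsilon$.

Li and Wager [2022] take the network to be undirected and let $f_i\in(0,1)$ depend on the neighbors only through $Z_{it}=\sum_{j\in\mathcal N_i}Y_{jt}$. Like us, they bound $f_i$ away from $0$ and $1$ when estimating the total effect. Assumption 2 covers their Bernoulli design as well as adaptive trials with clipped probabilities. Our procedures do not use the treatment probabilities.

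### 2.1 Causal estimands

**Long-term total effect.** A stationary policy $\pi$ specifies the law of $W_t$ given $Y_t$. A *Bernoulli policy* treats units independently with fixed probabilities. Examples are $\mathbf 1$, which treats everyone, and $\mathbf 0$, which treats no one. All transition probabilities are positive, so each stationary policy has a unique stationary law $\mu(\pi)$. Following Li and Wager, define
$$\tau_{\rm LTE}(\pi_1,\pi_2)=\frac1n\sum_{i=1}^n\big(\mathbb E_{\mu(\pi_1)}Y_i-\mathbb E_{\mu(\pi_2)}Y_i\big).$$
Let $t_{\rm mix}$ be the least $t$ such that, under each of the two policies, the laws of $Y_t$ from any two initial states are within $1/2$ in total variation.

**Value of a dynamic regime.** A regime $\pi$ of horizon $S$ starts from a specified state and assigns treatments by any rule based on the history of the whole network. Its value $V(\pi)$ is the expectation of a given reward, which may be any $[0,1]$-valued function of the path. The probability that adoption exceeds one half within $S$ periods is an example.

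### 2.2 Notation

We write $P_f(\cdot\mid y,w)$ for the law of $Y_{t+1}$ given $(Y_t,W_t)=(y,w)$. The positive constants $c$ and $C$ may change from line to line. They depend only on $\epsilon$ and on the link $(\Lambda,I)$ and polynomial degree $\beta$ introduced below.

## 3 Emulation

A *protocol of length $H$* asks $H$ questions in sequence. Each question is a pair $(y,w)\in\{0,1\}^n\times\{0,1\}^n$, chosen using the earlier answers and independent randomness. The answer is a fresh draw from $P_f(\cdot\mid y,w)$. Running any policy or adaptive experiment for $H$ periods is a protocol. So is running several of them, resetting the population to chosen states in between.

The trial *emulates* a protocol *within $\delta$* if there is a randomized algorithm, which sees the trial data but not $f$, whose output is within $\delta$ in total variation of the protocol's transcript for every $f$ in the model. The law of the output includes the randomness of the trial. In that case, for any loss in $[0,1]$, a decision rule applied to the emulated transcript has risk within $\delta$ of its risk on the real one, at every $f$.

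### 3.1 Unrestricted activation functions

For each unit $i$ and input $x$, list in time order the responses $Y_{i,t+1}$ at the times when $X_{it}=x$. To answer a question, compute the input that it gives to each unit, and remove the first entry of the corresponding list. If that list is empty, use $0$.

**Theorem 1** (Emulation by replay). *Under Assumptions 1 and 2, this algorithm emulates every protocol of length $H$ within $\delta$, provided that*
$$T\ge1+2\epsilon^{-(D+2)}\max\big\{H,\ 4\log(2^{D+2}n/\delta)\big\}.$$

The trial need not come near any global state that the protocol visits. It is enough that each unit sees each of its own inputs, and different units may do so at different times.

### 3.2 Index models

When $D$ is large, the trial may show a unit only values of $Z_{it}$ in a window of width about $\sqrt D$. A new policy can move $Z_{it}$ by a multiple of $D$. We will see in Theorem 4 that the cost is then exponential unless $f_i$ has some structure. The usual contagion models have enough.

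Let $I$ be a compact interval. Let $\Lambda$ be a known link function that is real analytic near $I$, with $\Lambda'>0$ on $I$ and $\Lambda(I)\subseteq[\epsilon,1-\epsilon]$.

**Assumption 3** (Index model). For known feature maps $\phi_i$ into the unit ball of $\mathbb R^{d_i}$,
$$f_i(x)=\Lambda(\langle\theta_i,\phi_i(x)\rangle),\qquad\theta_i\in\Theta_i=\{\vartheta:\langle\vartheta,\phi_i(x)\rangle\in I\text{ for all }x\}.$$
Moreover, for a known $\kappa$, all $i$ and all $t\ge1$,
$$\mathbb E\big[\phi_i(X_{it})\phi_i(X_{it})^{\mathsf T}\mid\mathcal F_{t-1}\big]\succeq\kappa^{-1}\mathrm{Id}.\tag{1}$$

Put $d=\max_id_i$. Taking traces in (1) gives $d\le\kappa$. No parameters are shared between units.

**Example 1** (Anonymous interference). For each value $(y,w)$ of the unit's own outcome and treatment, the index $\Lambda^{-1}(f_i)$ is an unknown polynomial in $Z_{it}$ of degree at most $\beta$.

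**Example 2** (Edge-specific contagion). For each $(y,w)$, the index is $b_{i0}^{yw}+\sum_{j\in\mathcal N_i}b_{ij}^{yw}Y_{jt}$, with every coefficient unknown. The logistic link gives the kinetic Ising model. The link $1-e^{-\ell}$ gives epidemic models with independent transmission along edges.

Both examples allow tipping. With the logistic link and index $b(2Z_{it}/D_i-1)$, the mean-field map for the average of $2Y_{it}-1$ is $s\mapsto\tanh(bs/2)$. It has two stable fixed points when $b>2$. Condition (1) holds automatically in both examples.

**Proposition 2.** *Under Assumptions 1 and 2, Example 1 satisfies Assumption 3 with $d\le4(\beta+1)$ and $\kappa=CD^\beta$. Example 2 satisfies it with $d\le4(D+1)$ and $\kappa=CD$.*

**Theorem 3** (Emulation in index models). *Under Assumptions 1–3, the trial emulates every protocol of length $H$ within $\delta\le1/2$, provided that*
$$T\ge C\kappa\,(H+\kappa d)\log(n\kappa H/\delta).$$
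*Apart from one convex minimization per unit, the emulator uses a number of arithmetic operations that is polynomial in $n,\kappa,H$ and $1/\delta$, given the features and the Taylor coefficients of $\Lambda$.*

The idea is to write the desired probability $f_i(x)$ as a power series in the unknown parameter. After each observation, we add a series whose value at the true parameter has conditional mean zero. We choose these additions to cancel the nonconstant terms. What remains is a known number with almost exactly the right expectation, and we flip a coin with that probability. Here are the details.

*Pilot.* The $k$-th *observation* of unit $i$ is $(X_{i,2k-1},Y_{i,2k})$. Skipping alternate transitions ensures that (1) holds conditionally on all earlier observations. Let $\Psi'=\Lambda$. Choose $\hat\theta_i\in\Theta_i$ to minimize the sum of
$$\Psi(\langle\vartheta,\phi_i(X)\rangle)-Y\langle\vartheta,\phi_i(X)\rangle$$
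over the first $m_0=\lceil C\kappa^2d\log(n\kappa/\delta)\rceil$ observations $(X,Y)$. The later observations form $H$ consecutive blocks of length $m$, one for each question.

*Constants.* For $\ell\in I$, define
$$\Lambda_\ell(z)=\Lambda(\ell+\rho z),\qquad g_\ell(z)=\frac{z}{\Lambda_\ell(z)-\Lambda_\ell(0)}.$$
Fix $\rho\in(0,1]$ so small that $\Lambda$ is holomorphic and bounded, with $\operatorname{Re}\Lambda'\ge c$, within distance $3\rho$ of $I$. Then $\Lambda_\ell$ and $g_\ell$ are holomorphic and uniformly bounded on $|z|\le2$. By Cauchy's estimates, the absolute values of the Taylor coefficients of each sum to at most a constant $\Gamma\ge1$. Set
$$\lambda=\log\frac{10nH}{\delta},\qquad K=\frac{4\Gamma}{\epsilon},\qquad\eta=\frac1{\lambda\Gamma^2(1+2K)^2},\qquad m=\Big\lceil\frac{32\Gamma\kappa}{\eta}\Big\rceil.$$
Let $J$ be the least integer with $(4\sqrt\kappa)^J\ge\Gamma(m+1)e^\lambda$.

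*Power series.* Fix a unit and drop its index. Let $\mathbb H=\bigoplus_{j\ge0}(\mathbb R^d)^{\otimes j}$ be the Hilbert direct sum, and let $\mathbf e$ be the element $1$ in degree zero. An element $q\in\mathbb H$ represents the power series
$$q[u]=\sum_{j\ge0}\langle q^{(j)},u^{\otimes j}\rangle,\qquad\|u\|<1.$$
For $\|\phi\|\le1$, let $L_\phi q=\phi\otimes q$. This operator has norm at most one and multiplies $q[u]$ by $\langle\phi,u\rangle$. Hence, for $g\in\{\Lambda_\ell,g_\ell\}$,
$$\|g(L_\phi)\|\le\Gamma,\qquad(g(L_\phi)q)[u]=g(\langle\phi,u\rangle)\,q[u].\tag{2}$$
Let $\Pi_J$ be the orthogonal projection onto degrees at most $J$.

*Recursion.* Suppose that the current question gives the unit the input $x$. Start from
$$q_0=\Pi_J\,\Lambda_{\langle\hat\theta,\phi(x)\rangle}(L_{\phi(x)})\,\mathbf e.$$
Write $q_k=c_k\mathbf e+r_k$ with $r_k\perp\mathbf e$, and put $R_k=\|r_k\|$. At the $k$-th observation $(X,Y)$ of the block, let $\phi=\phi(X)$ and $\ell=\langle\hat\theta,\phi\rangle$, and set
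$$
\begin{aligned}
a_k&=L_\phi^*\,r_{k-1}/R_{k-1},&\qquad h_k&=\min\{\eta,\ R_{k-1}/(8\Gamma^2)\},\\
v_k&=(Y-\Lambda(\ell))\,g_\ell(L_\phi)a_k-L_\phi a_k,&\qquad q_k&=\Pi_J(q_{k-1}+h_kv_k).
\end{aligned}\tag{3}
$$
If $R_{k-1}=0$, take $a_k=0$. The unit's answer is a fresh $\operatorname{Ber}(p)$ draw, where $p$ is $c_m$ clipped to $[0,1]$.

All units process the same block, and their inputs can be strongly dependent. Their answers are nevertheless almost exactly independent, because each unit's error is a martingale driven by its own response noise (Lemma 10).

### 3.3 The cost of emulation

For the lower bounds, let $\epsilon\le1/500$, $\beta\ge1$ and $D\ge\max\{3,\beta\}$. The *fair trial* has uniform $Y_0$ and independent $\operatorname{Ber}(1/2)$ treatments. We consider two models:

- **(U)** Unrestricted activation functions, with $\kappa_*=e^{D/8}$.
- **(P)** Example 1 with the logistic link and $I=[-6,6]$, with $\kappa_*=D^\beta$.

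Example 2 contains model (P) with $\beta=1$, so the bounds apply to it with $\kappa_*=D$.

**Theorem 4.** *Consider either model on the undirected star with $D$ leaves, and let $H\ge C$. If the fair trial emulates $H$ periods of the policy $\mathbf 1$ within $1/10$, then $T\ge c\kappa_*H$.*

Thus the cost per period is $e^{\Theta(D)}$ without structure, and it is $D^\beta$ up to a logarithm in Example 1. The instances used for (U) are Lipschitz and contracting in the sense of Li and Wager, so those conditions cannot replace the index model.

## 4 Estimation of the causal estimands

### 4.1 The long-term total effect

Define the effective length of the trial in the settings of Theorems 1 and 3, respectively, by
$$
T_{\rm eff}=\begin{cases}\epsilon^{D+2}\,T,&\text{assuming }T\ge C\epsilon^{-(D+2)}(D+\log(nT)),\\[2pt] T/(\kappa\log(nT)),&\text{assuming }T\ge C\kappa^2d\log(nT)\text{ and }T\ge3.\end{cases}\tag{4}
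$$
Let $N=\lfloor cT_{\rm eff}\rfloor$. Emulate $2N$ periods of each policy from any initial state, and average the outcomes over all units and the last $N$ periods. Let $\hat\tau$ be the difference between the two averages.

**Theorem 5** (Long-term total effect estimation). *In either setting of (4), the following hold.*

1. *For any two stationary policies,*
$$\mathbb E(\hat\tau-\tau_{\rm LTE})^2\le C\,t_{\rm mix}/T_{\rm eff}.$$
2. *Suppose that both policies are Bernoulli. Suppose also that, under each, one step from any two states $y,y'$ can be coupled so that $\mathbb E\|Y_1-Y_1'\|_1\le C_0\|y-y'\|_1$, where $C_0<1$. Then*
$$\mathbb E(\hat\tau-\tau_{\rm LTE})^2\le\frac{C}{(1-C_0)^2\,nT_{\rm eff}}+4C_0^{2N}.$$

The estimator uses neither $t_{\rm mix}$ nor $C_0$, and the trial itself need not mix. The coupling in part 2 is the one that Li and Wager [2022, Appendix A.1] derive from their contraction assumption. For contracting logistic contagion, part 2 gives root mean squared error of order $\sqrt{D\log(nT)/(nT)}$ once $T_{\rm eff}$ exceeds a multiple of $\log(nT)$. This holds for policy changes of any size.

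In part 1 the error does not decrease with $n$. The next theorem shows that this is unavoidable.

**Theorem 6** (Minimax lower bound). *Consider model (U) or (P). Let $\bar t\ge7$, $n\ge C(D+\bar t^{\,8})$ and $T\ge1$. There is a directed network with all $D_i\le D$ on which every estimator based on the fair trial satisfies*
$$\sup_{f:\ t_{\rm mix}\le\bar t}\mathbb E_f\big(\hat\tau-\tau_{\rm LTE}(\mathbf 1,\mathbf 0)\big)^2\ge c\min\{1,\ \kappa_*\bar t/T\}.$$

Where both theorems apply, they determine the minimax mean squared error on the worst network. For bounded degrees it is $\min\{1,t_{\rm mix}/T\}$ up to constants. In model (P) it is $\min\{1,D^\beta t_{\rm mix}/T\}$ up to a factor of $\log(nT)$.

### 4.2 Dynamic treatment regimes

Finite-horizon values require no mixing under any policy. Let $\mathcal R$ be a finite class of regimes of horizon $S$. For each $\pi\in\mathcal R$, use the same trial data to emulate $N$ independent runs of $\pi$, and let $\hat V(\pi)$ be the average reward.

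**Theorem 7** (Simultaneous inference). *Suppose that the conditions of Theorem 1 or Theorem 3 hold with $H=NS$. With probability at least $1-\alpha-\delta$,*
$$\max_{\pi\in\mathcal R}|\hat V(\pi)-V(\pi)|\le\sqrt{\frac{\log(2|\mathcal R|/\alpha)}{2N}}+\delta.$$
*On this event, the regime that maximizes $\hat V$ has regret at most twice the right-hand side.*

Running each regime in turn would take time linear in $|\mathcal R|$. One MRT compares them all in time logarithmic in $|\mathcal R|$.

## 5 Discussion

Contraction plays two roles in the analysis of networked trials. It makes the long run arrive quickly, and it stops estimation errors from spreading. The first role would matter even if the target policy were deployed, and it appears in our bounds as $t_{\rm mix}$. The second is unnecessary, because estimation error can be absorbed into the randomness that the responses already have.

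The results require a known network, fully observed outcomes, and activation functions that are constant over time and bounded away from $0$ and $1$. For large degrees they also require a correctly specified index model. We have not optimized the constants, which deteriorate as $\epsilon\to0$. We do not know whether the pilot length or the logarithm multiplying $H$ in Theorem 3 is necessary. Finally, the network in Theorem 6 has a unit with many followers, and we have not proved that bound for undirected networks of bounded degree.

## A Proofs

### A.1 Some lemmas

We repeatedly use two facts. If $\xi$ is a centered Bernoulli variable, then $\mathbb Ee^{s\xi}\le e^{s^2/8}$ by Hoeffding's lemma. Also, $e^{-x}\le1-x/2$ for $x\in[0,1]$. Lemmas 8–10 are stated under Assumptions 1–3.

**Lemma 8** (Pilot). *Let $\varrho=\rho/(4\Gamma^2\sqrt\kappa)$. The event $\mathcal E=\{\max_i\|\hat\theta_i-\theta_i\|\le\varrho\}$ has probability at least $1-\delta/2$.*

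*Proof.* Fix a unit. Let $\phi_k$ be the feature vector of its $k$-th observation $(X,Y)$, and let $\xi_k=Y-f(X)$. Choose $s_0\in(0,1]$ with $\Lambda'\ge s_0$ on $I$. By strong convexity of $\Psi$, the loss at $\theta+v\in\Theta$ exceeds the loss at $\theta$ by at least
$$Q(v)=\sum_{k\le m_0}\Big\{\frac{s_0}2\langle v,\phi_k\rangle^2-\xi_k\langle v,\phi_k\rangle\Big\}.$$
Hence $Q(\hat\theta-\theta)\le0$. Since $Q$ is convex and $Q(0)=0$, the event $\|\hat\theta-\theta\|>\varrho$ implies that $Q\le0$ somewhere on the sphere of radius $\varrho$.

This sphere has a $1/(2m_0)$-net with at most $(5m_0)^d$ points, and $Q$ is $2m_0$-Lipschitz on the unit ball. So $Q\le1$ at some point of the net. For a fixed $v$ on the sphere, put $\Delta_k=\langle v,\phi_k\rangle$. Then
$$\mathbb E\big[e^{-s_0^2\Delta_k^2/2+s_0\Delta_k\xi_k}\mid\mathcal F_{2k-1}\big]\le e^{-3s_0^2\Delta_k^2/8}\le1-\tfrac3{16}s_0^2\Delta_k^2.$$
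By (1), $\mathbb E[\Delta_k^2\mid\mathcal F_{2k-2}]\ge\varrho^2/\kappa$. Iterating gives $\mathbb Ee^{-s_0Q(v)}\le e^{-cm_0/\kappa^2}$. Markov's inequality and a union bound now give
$$\mathbb P(\mathcal E^c)\le en(5m_0)^de^{-cm_0/\kappa^2}.$$
Since $d\le\kappa$, this is at most $\delta/2$ when the constant in $m_0$ is large enough. ∎

For the next two lemmas, fix a block. Condition on the trial history before it, on the earlier questions and answers, and on the current question. Assume that $\mathcal E$ holds. Let $\mathcal G_k$ add the trial history through the end of the $k$-th observation of the block. Let $\mathcal G_k^-$ add the history up to one period earlier, so that it contains the $k$-th inputs but not the responses. Let $\xi_{ik}=Y-f_i(X)$ for the $k$-th observation $(X,Y)$ of unit $i$. Given $\mathcal G_k^-$, these variables are centered and independent across units.

**Lemma 9** (One unit). *For a unit asked about the input $x$, there is a $[0,1]$-valued process $(M_k^*)_{k\le m}$ with the following properties. It starts at $M_0^*=f(x)$. Its $k$-th increment is $\xi_k$ times a $\mathcal G_k^-$-measurable variable. Finally, $\mathbb E|p-M_m^*|\le5e^{-\lambda}$.*

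*Proof.* Let $u=(\theta-\hat\theta)/\rho$, so that $\|u\|\le1/(4\Gamma^2\sqrt\kappa)$. By the Cauchy–Schwarz inequality, every $q\in\mathbb H$ satisfies
$$|q[u]|\le2\|q\|,\qquad|(q-\Pi_Jq)[u]|\le(4\sqrt\kappa)^{-J}\|q\|.\tag{5}$$
Write $s_k=\|a_k\|\le1$. By (2), $R_0\le\Gamma$ and $\|v_k\|\le2\Gamma s_k$. Our choice of constants gives $\lambda\ge1$, $\lambda\eta\le1/(8\Gamma^2)$ and $2\Gamma\eta\le\epsilon/2$.

*Step 1: the value at the true parameter is nearly a martingale.* Use the notation of (3), and put $\gamma=\langle\phi,u\rangle$. Then $f(X)=\Lambda_\ell(\gamma)$, so $\gamma=g_\ell(\gamma)\{f(X)-\Lambda(\ell)\}$. By (2),
$$v_k[u]=a_k[u]\big\{(Y-\Lambda(\ell))g_\ell(\gamma)-\gamma\big\}=\omega_k\xi_k,\qquad\text{where }\omega_k=a_k[u]\,g_\ell(\gamma).$$
The variable $\omega_k$ is $\mathcal G_k^-$-measurable, and $|\omega_k|\le2\Gamma s_k$. Define the martingale
$$M_k=f(x)+\sum_{j\le k}h_j\omega_j\xi_j.$$
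Before truncation, the initial series has value $f(x)$ at $u$ and norm at most $\Gamma$. Each $h_kv_k$ also has norm at most $\Gamma$. So (5) and the choice of $J$ give
$$|q_m[u]-M_m|\le(m+1)\Gamma(4\sqrt\kappa)^{-J}\le e^{-\lambda}.\tag{6}$$

*Step 2: the nonconstant part drifts toward zero.* Write $r=r_{k-1}$ and $R=R_{k-1}$, and suppose that $R>0$. Since $r_k$ is an orthogonal projection of $r+h_kv_k$, concavity of the square root gives
$$R_k\le R+h_k\langle r/R,v_k\rangle+\frac{h_k^2\|v_k\|^2}{2R}.$$
The last term is at most $h_ks_k^2/4$, because $h_k\le R/(8\Gamma^2)$.

Let $\psi_k=\langle r/R,g_\ell(L_\phi)a_k\rangle$. It is $\mathcal G_k^-$-measurable, and $|\psi_k|\le\Gamma s_k$. Since $\langle r/R,L_\phi a_k\rangle=s_k^2$,
$$\langle r/R,v_k\rangle=-s_k^2+\psi_k\xi_k+\psi_k\{f(X)-\Lambda(\ell)\}.$$
We have $|f(X)-\Lambda(\ell)|\le\Gamma\|u\|$, so the last term here is at most $s_k/(4\sqrt\kappa)\le s_k^2/4+1/(16\kappa)$. Altogether,
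$$R_k\le R_{k-1}-h_k\Big(\frac{s_k^2}2-\frac1{16\kappa}\Big)+h_k\psi_k\xi_k.\tag{7}$$

To bound $s_k$ from below, write $r/R=\sum_je_j\otimes b_j$, where $(e_j)$ is the standard basis of $\mathbb R^d$ and $b_j\in\mathbb H$. The Gram matrix $G=(\langle b_j,b_l\rangle)_{j,l}$ is $\mathcal G_{k-1}$-measurable, positive semidefinite and of trace one. Also $s_k^2=\phi^{\mathsf T}G\phi$. Therefore (1) gives
$$\mathbb E[s_k^2\mid\mathcal G_{k-1}]\ge1/\kappa.\tag{8}$$

*Step 3: exponential supermartingales.* For $j\in\{-1,0,1\}$, let
$$E_k^{(j)}=\exp\{\lambda R_k+j\lambda K(M_k-M_0)\}.$$
After applying (7), the coefficient of $\xi_k$ in the exponent is $\lambda h_k(\psi_k+jK\omega_k)$. Its square is at most $\lambda^2h_k^2\Gamma^2(1+2K)^2s_k^2\le\lambda h_ks_k^2$. Hoeffding's lemma gives
$$\mathbb E[E_k^{(j)}\mid\mathcal G_k^-]\le E_{k-1}^{(j)}\exp\Big\{\frac{\lambda h_k}{16\kappa}-\frac38\lambda h_ks_k^2\Big\}.$$
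The step size $h_k$ is $\mathcal G_{k-1}$-measurable, and $\lambda h_k\le1$. Using $e^{-x}\le1-x/2$ and then (8), we obtain
$$\mathbb E[E_k^{(j)}\mid\mathcal G_{k-1}]\le E_{k-1}^{(j)}\,e^{-\lambda h_k/(8\kappa)}.\tag{9}$$
This also holds when $R_{k-1}=0$, since then $h_k=0$ and nothing changes.

*Step 4: the martingale stays in $[0,1]$.* Let $\mathcal B$ be the event that $|M_k-M_0|\ge\epsilon/2$ for some $k\le m$. The maximal inequality for the nonnegative supermartingales $E^{(1)}$ and $E^{(-1)}$ gives
$$\mathbb P(\mathcal B)\le2e^{\lambda\Gamma-\lambda K\epsilon/2}\le2e^{-\lambda}.$$
Let $M^*$ be $M$ stopped at the first such $k$. The increments of $M$ are at most $2\Gamma\eta\le\epsilon/2$ in absolute value, and $M_0\in[\epsilon,1-\epsilon]$. So $M^*$ takes values in $[0,1]$.

*Step 5: the nonconstant part vanishes.* Let $\Phi_k=e^{\lambda R_k}-1$. We have $\lambda h_k\ge\lambda\eta\min\{1,\lambda R_{k-1}\}$, and $e^x\min\{1,x\}\ge e^x-1$ for $x\ge0$. So (9) with $j=0$ gives
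$$\mathbb E[\Phi_k\mid\mathcal G_{k-1}]\le\Phi_{k-1}-e^{\lambda R_{k-1}}\frac{\lambda h_k}{16\kappa}\le\Big(1-\frac{\lambda\eta}{16\kappa}\Big)\Phi_{k-1}.$$
By the choice of $m$, it follows that $\mathbb ER_m\le\mathbb E\Phi_m\le e^{\lambda\Gamma-2\lambda\Gamma}\le e^{-\lambda}$.

Off $\mathcal B$ we have $M_m^*=M_m\in[0,1]$. There, (5) and (6) give
$$|p-M_m^*|\le|c_m-M_m|\le2R_m+e^{-\lambda}.$$
On $\mathcal B$ the difference $|p-M_m^*|$ is at most one. Taking expectations proves the lemma. ∎

**Lemma 10** (All units). *The conditional law of the answer to the question $(y,w)$ is within $5ne^{-\lambda}$ of $P_f(\cdot\mid y,w)$ in total variation.*

*Proof.* Let $x_i$ be the input that the question gives to unit $i$. Write that unit's answer as $\mathbf 1\{U_i\le p_i\}$, where the $U_i$ are fresh independent uniform variables. Compare it with $B_i=\mathbf 1\{U_i\le M_{im}^*\}$. By Lemma 9, the two vectors differ with probability at most $5ne^{-\lambda}$.

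For $b\in\{0,1\}^n$, define
$$Z_k(b)=\prod_{i:\,b_i=1}M_{ik}^*\prod_{i:\,b_i=0}(1-M_{ik}^*).$$
Given $\mathcal G_k^-$, the $i$-th factor is an affine function of $\xi_{ik}$ whose mean is the factor's previous value. The factors are therefore conditionally independent, and $Z_k(b)$ is a martingale. Hence
$$\mathbb P(B=b)=\mathbb EZ_m(b)=Z_0(b)=\prod_if_i(x_i)^{b_i}(1-f_i(x_i))^{1-b_i}=P_f(b\mid y,w).\qquad∎$$

For the lower bounds, we use spins $\sigma_{it}=2Y_{it}-1$ and describe each activation function by the conditional mean of the next spin. Under the logistic link, the index $2\ell$ gives mean spin $\tanh\ell$. Put $t_1=\tanh1\approx0.762$.

Take $D$ *seeds*, where seed $j$ has mean spin $t_1(2W_{jt}-1)$. Take also one *hub*, indexed by $0$, whose neighbors are the seeds and whose mean spin is
$$\tanh\big(\vartheta\,W_{0t}\,\chi(\bar\sigma_t)\big).$$
Here $\bar\sigma_t$ is the average spin of the seeds. We set $\chi(s)=(s-1/2)_+$ in model (U), and $\chi(s)=s^\beta$ in model (P). For $0\le\vartheta\le1$, these activation functions belong to the respective models.

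**Lemma 11** (The hub). *Let $0\le\vartheta\le c$, and suppose that no other activation function depends on $\vartheta$.*

1. *The laws of the fair trial satisfy $\operatorname{KL}(\mathbb P_0\,\|\,\mathbb P_\vartheta)\le CT\vartheta^2/\kappa_*$.*
2. *Under the policy $\mathbf 1$, the hub's spins from time $2$ on are i.i.d., with mean $\nu\in[c\vartheta,\vartheta]$. Under the policy $\mathbf 0$, the dynamics do not depend on $\vartheta$.*

*Proof.* The divergence of a fair spin from a spin with mean $\tanh\ell$ is $\log\cosh\ell\le\ell^2/2$. In the fair trial, $\bar\sigma_t$ is an average of $D$ independent fair spins. So the chain rule bounds the divergence by $T\vartheta^2\,\mathbb E\chi(\bar\sigma)^2/2$. In model (U), $\mathbb E\chi(\bar\sigma)^2\le e^{-D/8}$ by Hoeffding's inequality. In model (P), $\mathbb E\bar\sigma^{2\beta}\le CD^{-\beta}$ by Khintchine's inequality.

Under $\mathbf 1$, the seeds' spins from time $1$ on are i.i.d. with mean $t_1$. So the hub's spins from time $2$ on are i.i.d. with mean $\nu=\mathbb E\tanh(\vartheta\chi(\bar\sigma))\le\vartheta$. In model (U), $\mathbb E\chi(\bar\sigma)\ge t_1-1/2$. In model (P), expanding the power gives $\mathbb E\chi(\bar\sigma)\ge t_1^\beta$. Since $\tanh x\ge x-|x|^3/3$, we get $\nu\ge c\vartheta$ for small $\vartheta$. The last claim holds because $W_{0t}=0$ under $\mathbf 0$. ∎

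### A.2 Proof of Theorem 1

Take independent variables $B_{i,x,k}\sim\operatorname{Ber}(f_i(x))$ for all units $i$, inputs $x$ and $k\ge1$. Construct the trial by letting the response of unit $i$ on its $k$-th visit to $x$ be $B_{i,x,k}$. In each period, every unit reads an unread entry, at a position determined by the entries already read and by the treatment randomization. The new entries are therefore conditionally independent with the required means, and the trial has the correct law.

Run the protocol on the same array, starting again from $k=1$. By the same argument, this ideal transcript has exactly the correct law. It agrees with the algorithm's output on the event $\mathcal A$ that the trial visits every pair $(i,x)$ at least $H$ times.

For $t\ge1$, Assumptions 1 and 2 give $\mathbb P(X_{it}=x\mid\mathcal F_{t-1})\ge\epsilon^{D+2}$. So the number of visits to $(i,x)$ stochastically dominates a binomial variable with mean $\bar m=(T-1)\epsilon^{D+2}\ge2H$. Chernoff's bound and a union bound give $\mathbb P(\mathcal A^c)\le2^{D+2}ne^{-\bar m/8}\le\delta$. ∎

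### A.3 Proof of Proposition 2

Give $\phi_i$ four blocks, one for each $(y,w)$, with only the block of the current $(y,w)$ nonzero. Given $\mathcal F_{t-1}$, the neighbors' outcomes $Y_j=Y_{jt}$ are independent, with means $p_j$ and variances at least $\epsilon/2$. Given these outcomes as well, each value of $(Y_{it},W_{it})$ has probability at least $\epsilon^2$. It therefore suffices to prove (1) for a single block, viewed as a function of the neighbors' outcomes. If $D_i=0$, use the constant feature. Assume from now on that $D_i\ge1$.

*Example 2.* Use the block $2^{-1/2}(1,(Y_j/\sqrt D)_j)$. Let $P=v_0+\sum_jv_jY_j/\sqrt D$. Then
$$\sum_jv_j^2\le\frac{2D}{\epsilon}\operatorname{Var}P,\qquad|v_0|\le|\mathbb EP|+\Big(\sum_jv_j^2\Big)^{1/2}.$$
Hence $\|v\|^2\le CD\,\mathbb EP^2$, as required.

*Example 1.* Let $k_0=\min\{\beta,D_i\}$. On $\{0,\dots,D_i\}$, every polynomial of degree at most $\beta$ agrees with one of degree at most $k_0$. Use the block $(\beta+1)^{-1/2}((Z/D_i)^k)_{0\le k\le k_0}$, where $Z=\sum_jY_j$. With $\zeta=(Z-\mathbb EZ)/\sqrt{D_i}$, write
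$$P=\sum_{k\le k_0}v_k(Z/D_i)^k=\sum_{k\le k_0}b_k\zeta^k.$$
Since $\mathbb EZ/D_i\in[0,1]$, we have $\|v\|\le CD^{\beta/2}\|b\|$. It remains to show that $\|b\|\le C\|P\|_{L^2}$.

Let $P_k=\sum_{l\le k}b_l\zeta^l$. The products $\prod_{j\in U}(Y_j-p_j)$, for $U\subseteq\mathcal N_i$, are orthogonal. The projection of $P_k$ onto those with $|U|=k$ is
$$b_k\,k!\,D_i^{-k/2}\sum_{|U|=k}\prod_{j\in U}(Y_j-p_j).$$
Its squared norm is at least $b_k^2D_i^{-k}\binom{D_i}{k}(\epsilon/2)^k\ge cb_k^2$. Thus $|b_k|\le C\|P_k\|_{L^2}$. Hoeffding's inequality gives $\|\zeta^k\|_{L^2}\le C$, so also $\|P_{k-1}\|_{L^2}\le C\|P_k\|_{L^2}$. Downward induction from $k=k_0$ finishes the proof. ∎

### A.4 Proof of Theorem 3

The algorithm uses $2(m_0+Hm)$ periods. Since $m\le C\kappa\lambda$, these are available under the stated condition on $T$.

The event $\mathcal E$ is determined before the first block. On $\mathcal E$, Lemma 10 applies to each answer conditionally on everything that precedes it. Coupling the emulated and true transcripts one answer at a time, and using Lemma 8, bounds their total variation distance by
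$$\mathbb P(\mathcal E^c)+5nHe^{-\lambda}\le\delta.$$

The recursion runs in a space of dimension at most $(J+1)\kappa^J$. By minimality of $J$, we have $(16\kappa)^{J-1}\le\Gamma^2(m+1)^2e^{2\lambda}$. So this dimension, and hence the operation count, is polynomial. ∎

### A.5 Proof of Theorem 4

Let the leaves be the seeds and the center be the hub. Take $\vartheta=C_1/\sqrt H$, which Lemma 11 allows once $H$ is large. If $C_1$ is large enough, Chebyshev's inequality shows that the sum of the hub's spins distinguishes $\vartheta$ from $0$ under the policy $\mathbf 1$, with both error probabilities at most $1/10$. So the two transcript laws are at total variation distance at least $4/5$.

Applying the emulator cannot increase total variation. The two trial laws are therefore at distance at least $3/5$. Pinsker's inequality and Lemma 11 give $CT\vartheta^2/\kappa_*\ge18/25$, which is the claim. ∎

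### A.6 Proof of Theorem 5

Under (4), Theorem 1 or Theorem 3 applies with $H=4N$ and $\delta=1/(nT)$, and $N$ is at least a constant multiple of $T_{\rm eff}$. The squared error is at most $4$, so emulation changes its expectation by at most $4/(nT)$. It therefore suffices to bound the error of each average on a real run. Fix one of the policies. Let $F(y)=n^{-1}\sum_iy_i$, and let $\bar F$ be its stationary mean.

*Part 1.* The maximal total variation distance between rows of a transition matrix is submultiplicative. Hence $|\mathbb E[F(Y_{s+k})\mid Y_s]-\bar F|\le2^{-\lfloor k/t_{\rm mix}\rfloor}$, and so
$$\big|\mathbb E(F(Y_s)-\bar F)(F(Y_{s+k})-\bar F)\big|\le2^{-\lfloor k/t_{\rm mix}\rfloor}.$$
Summing over pairs of times bounds the mean squared error of the average by $4t_{\rm mix}/N$.

*Part 2.* Iterating the coupling shows that flipping one coordinate of $y$ changes $\mathbb E[F(Y_k)\mid Y_0=y]$ by at most $C_0^k/n$. The bias of the average is therefore at most $C_0^N$.

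Now consider the Doob martingale of the average. Its value at time $s$ changes by at most $1/\{nN(1-C_0)\}$ when one coordinate of $Y_s$ is flipped. Under a Bernoulli policy, these coordinates are independent given $Y_{0:s-1}$. By the Efron–Stein inequality, each of the $2N$ increments has variance at most $1/\{4nN^2(1-C_0)^2\}$. Adding these variances and the squared bias, and then combining the two policies, proves the claim. ∎

### A.7 Proof of Theorem 6

We build a network that adds up the hub's spins over about $\bar t$ periods, amplifies the sum, and passes it to half of the population.

*Step 1: construction.* A *majority unit* has three neighbors and mean spin $\tanh(\sigma_1+\sigma_2+\sigma_3)$. If these spins are independent with mean $s$, its mean spin is $As-Bs^3$, where
$$A=\tfrac34(\tanh3+t_1)\approx1.317,\qquad B=\tfrac14(3t_1-\tanh3)\approx0.322.$$
Note that $3B<A$ and $A^2>3/2$. A *follower* has the hub as its only neighbor and has mean spin $t_1\sigma_{0t}$. A *blank* has no neighbors and has mean spin zero. All three types belong to both models. Set
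$$G=\lfloor\bar t/7\rfloor,\qquad G'=\lfloor2\log_AG\rfloor+1,\qquad a=\frac{1}{10A^{G'}\sqrt G}.$$
Then $G'\le4G$ and $G^2<A^{G'}\le AG^2$.

Besides the seeds and the hub, take layers numbered $0,\dots,G+G'$. Each has $n_0=\lceil CG^7\rceil$ units, except that the last layer takes all remaining units. By the assumption on $n$, it has at least $\max\{n_0,n/2\}$ units.

Layer $0$ consists of blanks. In layers $1,\dots,G$, each unit is independently a majority unit with probability $1/A$, a follower with probability $a/t_1$, and a blank otherwise. All later layers consist of majority units. Each majority unit independently chooses three distinct neighbors uniformly from the preceding layer.

For every wiring, no unit depends on its own past and the network is acyclic. Under either policy, two copies driven by the same randomness agree after $G+G'+2\le\bar t$ steps. Hence $t_{\rm mix}\le\bar t$.

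*Step 2: a deterministic approximation.* Work in stationarity under the policy $\mathbf 1$. Let $\zeta_k$ be the hub's spin at time $k-1$, and let $\bar s_k$ be the average spin of layer $k$ at time $k$. The variables $\zeta_1,\dots,\zeta_G$ are i.i.d. with mean $\nu$. Define $s_0=0$ and
$$s_k=\begin{cases}s_{k-1}-(B/A)s_{k-1}^3+a\zeta_k,&1\le k\le G,\\ As_{k-1}-Bs_{k-1}^3,&G<k\le G+G'.\end{cases}$$
These maps are increasing and send $[-1,1]$ into itself. Their Lipschitz constants are $1$ and $A$, respectively. Put $F(\zeta)=s_{G+G'}$ and $\tilde F(\zeta)=\mathbb E[\bar s_{G+G'}\mid\zeta]$, where the expectation includes the wiring.

The wiring of layer $k$ is independent of $\zeta$ and of the earlier layers. Given those, the spins of layer $k$ at time $k$ are therefore i.i.d. Their mean is within $6/n_0$ of the $k$-th map applied to $\bar s_{k-1}$, where the discrepancy comes from sampling neighbors without replacement. Each layer thus adds an expected error of at most $7n_0^{-1/2}$. Taking the constant in $n_0$ large gives
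$$|\tilde F(\zeta)-F(\zeta)|\le7n_0^{-1/2}A^{G'}(G+G'+1)\le\frac1{200\sqrt G}.\tag{10}$$

*Step 3: the influence of one hub spin.* For $k\le G$ we have $|s_k|\le aG\le G^{-3/2}/10$. Two facts follow. First,
$$\Big|s_G-a\sum_{k\le G}\zeta_k\Big|\le G(aG)^3\le a.$$
Second, changing one $\zeta_k$ from $-1$ to $1$ increases $s_G$ by at least $2a\{1-G(aG)^2\}\ge a$.

Suppose that $|\sum_{l\ne k}\zeta_l|\le3\sqrt G$. For both values of $\zeta_k$, we then have $|s_G|\le5a\sqrt G$, and so $|s_{G+j}|\le A^{j-G'}/2$ for $0\le j\le G'$. The derivative of $As-Bs^3$ is at least $A(1-s^2)$. Changing $\zeta_k$ therefore increases $F$ by at least
$$aA^{G'}\Big(1-\frac14\sum_{j\ge1}A^{-2j}\Big)\ge\frac{aA^{G'}}2=\frac1{20\sqrt G}.$$
If $0\le\nu\le G^{-1/2}$, Chebyshev's inequality shows that the condition on the sum holds with probability at least $3/4$. When it fails, the change in $F$ is still nonnegative. By (10), the expected change in $\tilde F$ is at least
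$$\Big(\frac3{80}-\frac1{100}\Big)G^{-1/2}\ge\frac1{40\sqrt G}.$$
The derivative of $\mathbb E_\nu\tilde F$ in $\nu$ is half the sum of these expected changes over $k\le G$. Integrating gives
$$\mathbb E_\nu\tilde F-\mathbb E_0\tilde F\ge\nu\sqrt G/80.$$

*Step 4: two hypotheses.* Compare the hub parameter $0$ with
$$\vartheta=c_1\min\big\{G^{-1/2},\ (\kappa_*/T)^{1/2}\big\}.$$
Every activation function downstream of the hub is nondecreasing in its neighbors' spins. So no unit's stationary mean under $\mathbf 1$ decreases when the hub's mean rises from $0$ to $\nu$. The last layer contains at least half of the units, and nothing changes under $\mathbf 0$. Averaged over wirings, the two values of $\tau_{\rm LTE}(\mathbf 1,\mathbf 0)$ therefore differ by at least
$$\frac{\nu\sqrt G}{320}\ge c\min\big\{1,\ (\kappa_*\bar t/T)^{1/2}\big\}.$$
Fix a wiring for which the difference is at least this average. For small $c_1$, Lemma 11 and Pinsker's inequality put the two trial laws within $1/2$ in total variation. Le Cam's two-point inequality then bounds the maximal mean squared error from below by a constant times the squared difference. ∎

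### A.8 Proof of Theorem 7

Let $x=\{\log(2|\mathcal R|/\alpha)/(2N)\}^{1/2}$.

In the setting of Theorem 1, the ideal transcript of each regime consists of $N$ independent runs. By Hoeffding's inequality and a union bound, all the ideal averages are within $x$ of their values with probability at least $1-\alpha$. They all equal the emulated averages on the single event $\mathcal A$, which has probability at least $1-\delta$.

In the setting of Theorem 3, all regimes share the pilot event $\mathcal E$. On $\mathcal E$, Lemma 10 shows that the conditional mean of each emulated reward, given everything before its run, is within $5nSe^{-\lambda}\le\delta$ of $V(\pi)$. By the Azuma–Hoeffding inequality, the average reward differs from the average of these conditional means by more than $x$ with probability at most $2e^{-2Nx^2}=\alpha/|\mathcal R|$. A union bound over the regimes and $\mathcal E^c$ proves the first claim.

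The regret bound follows by applying the first claim to the selected regime and to the best one. ∎
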